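\documentclass[reqno]{amsart}

\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\fs{\mathfrak{s}}
\newcommand{\Mp}{M_{p\text{-}cb}}
\newcommand{\Qp}{Q_{p\text{-}cb}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[The $p\,$-approximation property and the Mautner phenomenon]{The $p\,$-approximation property for simple Lie groups via the Mautner phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vergara's theorem: for $1<p<\infty$, a connected simple Lie group with finite center, or a lattice in it, has the $p\,$-approximation property exactly when the real rank is at most $1$. All groups of higher rank are handled by one argument of Mautner type, based on a commutator identity and Plancherel's theorem on the line. It uses no spherical functions, no $KAK$ decomposition and no reduction to $\mathrm{SL}(3,\R)$ and $\mathrm{Sp}(2,\R)$. It also shows that the hypothesis on the center can be dropped.
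\end{abstract}

\maketitle

\section{Introduction}

The $p\,$-approximation property was introduced by An, Lee and Ruan \cite{An}. For $p=2$ it is the approximation property (AP) of Haagerup and Kraus \cite{HaaKra}. We start with the definitions, in the form used in \cite{Ver}.

Throughout the paper, $1<p<\infty$ is fixed and $p'$ is the conjugate exponent. Let $G$ be a locally compact group with a left Haar measure. The Fig\`a-Talamanca--Herz algebra $A_p(G)$ consists of the functions
\begin{equation}\label{defAp}
s\mapsto\sum_j\int_G g_j(t)f_j(s^{-1}t)\,dt,\qquad \sum_j\|g_j\|_{p'}\|f_j\|_p<\infty,
\end{equation}
normed by the infimum of the sum on the right. It is contained in $C_0(G)$.

Write $SQ_p$ for the class of quotients of closed subspaces of $L_p$ spaces. By a theorem of Daws \cite[Theorem 8.3]{Daw}, which serves as the definition here and in \cite{Ver}, a function $\varphi:G\to\C$ is a $p\,$-completely bounded multiplier of $A_p(G)$ when
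\begin{equation}\label{defM}
\varphi(st^{-1})=\langle\eta(s),\xi(t)\rangle,\qquad\forall s,t\in G,
\end{equation}
for some $E\in SQ_p$ and some bounded continuous maps $\xi:G\to E$ and $\eta:G\to E^*$. These functions form the space $\Mp(G)$, with norm $\inf\|\xi\|_\infty\|\eta\|_\infty$. This norm dominates the supremum norm, and the inclusion $A_p(G)\subseteq\Mp(G)$ is contractive.

Each $f\in L_1(G)$ acts on $\Mp(G)$ by $\langle f,\varphi\rangle=\int f\varphi$. Let $\Qp(G)$ be the closure of $L_1(G)$ in $\Mp(G)^*$. We denote its norm by $\|\cdot\|_Q$, so that $\|f\|_Q\leq\|f\|_1$. The group $G$ has the \emph{$p\,$-approximation property} ($p\,$-AP) if some net $(\varphi_i)$ in $A_p(G)$ satisfies $\langle\mu,\varphi_i\rangle\to\langle\mu,1\rangle$ for every $\mu\in\Qp(G)$.

Our main purpose is to give a short proof of the following statement.

\begin{thm}\label{higher}
Let $G$ be a connected simple Lie group of real rank at least $2$. There exists $\mu\in\Qp(G)$ that vanishes on $\Mp(G)\cap C_0(G)$ and satisfies $\langle\mu,1\rangle=1$. In particular, $G$ fails the $p\,$-AP.
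\end{thm}

Induction from lattices and the known weak amenability of rank one groups then give the full classification.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $G$ be a connected simple Lie group.
\begin{itemize}
\item[a)] The $p\,$-AP holds for $G$ exactly when the real rank of $G$ is at most $1$.
\item[b)] The $p\,$-AP holds for a lattice $\Gamma$ in $G$ exactly when the real rank of $G$ is at most $1$.
\end{itemize}
\end{thm}

For groups with finite center, Theorem \ref{main} is due to Vergara \cite[Theorem 1.5]{Ver}. The case $p=2$ had been settled by Lafforgue and de la Salle \cite{LafdlS} for $\mathrm{SL}(3,\R)$, and by Haagerup and de Laat \cite{HaadL,HaadL2} in general; see also \cite{HKdL}. These proofs, and the streamlined version for $\mathrm{SL}(3,\R)$ in \cite[\S 2.1]{dlS}, follow a method of Lafforgue \cite{Laf}. Multipliers are averaged over a compact subgroup, estimates on spherical functions control the averages along certain curves in the Weyl chamber, and the curves are assembled into paths going to infinity. This is done once for $\mathrm{SL}(3,\R)$ and once more, with heavier computations, for $\mathrm{Sp}(2,\R)$. The other groups are reached through structure theory and permanence properties.

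We work instead with the powers of a single element $a\in G$. Consider the set $L$ of those $h\in G$ for which the point masses at $ha^n$ and $a^n$, once smoothed on both sides, are at summable distance in $\Qp(G)$. The main observation is that $L$ is a \emph{subgroup}. It contains the positive root subgroups, because conjugation by $a^{-n}$ contracts them. In rank at least $2$, a root vector for the negative of a simple root is a commutator with one contracted entry, and an elementary Fourier estimate shows that its exponential also lies in $L$. Hence $a\in L$, so the smoothed point masses at $a^n$ converge. Their limit is $\mu$. The group law of $L$ thus replaces the paths in the Weyl chamber, and there are no cases to distinguish.

Several ingredients are borrowed. The construction of $\mu$ as the limit of a Cauchy family of measures, and the use of interpolation to reach $p\neq2$, come from \cite{Ver}. The contraction argument goes back to Mautner \cite{Mau}, and Ozawa \cite{Oza} used a version of it for kernels. The operators $T_\delta$ below are flat analogues of Lafforgue's averages over circles, and real analogues of the averages over lines used for non-Archimedean fields in \cite{Laf,LafdlS}. Point--line kernels over $\R$ also appear in \cite{LaiLiu}, where they serve to construct multipliers. The closest antecedent of Lemma \ref{negative} is the work of Oppenheim \cite{Opp} and of de Laat and de la Salle \cite{dLdlS} on isometric actions on Banach spaces. They use the fact that averaging over two root subgroups produces almost invariance under their commutator, and then compare products of such averages, separately for the root systems $A_2$ and $C_2$. What we believe to be new is the subgroup $L$ and its combination with the identity \eqref{identity}.

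\begin{rmk}
The center of $G$ plays no role in the proof of Theorem \ref{higher}. The extension to infinite center was proposed in \cite[Remark 1.6]{Ver}, and we know of no earlier proof of it for $p\neq 2$.
\end{rmk}

Section 2 contains a standard fact about $SQ_p$ and the commutator identity. Theorem \ref{higher} is proved in Section 3, from textbook results only. Section 4 deals with lattices and completes the proof of Theorem \ref{main}. There, as in \cite{Ver}, the weak amenability of rank one groups is quoted for the positive direction.

\section{Preliminaries}

\subsection{The class $SQ_p$}

The next lemma is well known (compare \cite{Her}).

\begin{lem}\label{SQ}
Let $S$ be a $\sigma$-finite measure space and $E\in SQ_p$. Then $L_p(S;E)\in SQ_p$, and for every bounded operator $T$ on $L_p(S)$, the operator $T\otimes I_E$ has norm at most $\|T\|$ on $L_p(S;E)$.
\end{lem}
\begin{proof}
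If $E$ is an $L_p$ space, both claims follow from Fubini's theorem. Both pass to closed subspaces. They also pass from a space $F$ to a quotient $F/F_0$, because a simple function in $L_p(S;F/F_0)$ lifts to a simple function in $L_p(S;F)$ of almost the same norm.
\end{proof}

\subsection{Restricted roots}\label{roots}

Let $G$ be a connected simple Lie group of positive real rank. Let $\fg=\mathfrak{k}+\mathfrak{p}$ be a Cartan decomposition of its Lie algebra, and $\fa$ a maximal abelian subspace of $\mathfrak{p}$, so that the real rank is $\dim\fa$. For $\lambda\in\fa^*$, put
\[
\fg_\lambda=\{W\in\fg\ :\ [H,W]=\lambda(H)W,\ \forall H\in\fa\}.
\]
We use the following standard facts (see \cite[Chapter VI]{Kna}). The nonzero $\lambda$ with $\fg_\lambda\neq0$ form a root system in $\fa^*$, possibly not reduced, which is irreducible because $\fg$ is simple. We have $[\fg_\lambda,\fg_{\lambda'}]\subseteq\fg_{\lambda+\lambda'}$. For a root $\lambda$, let $H_\lambda\in\fa$ be its coroot, defined by $\lambda'(H_\lambda)=2(\lambda',\lambda)/(\lambda,\lambda)$ for all $\lambda'\in\fa^*$. By \cite[Proposition 6.52]{Kna},
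\begin{equation}\label{triple}
\text{for each nonzero } W\in\fg_{-\lambda}\text{ there is } W'\in\fg_\lambda\text{ with } [W',W]=H_\lambda.
\end{equation}

Fix a set of simple roots, and let $\fn$ be the sum of the positive root spaces. Let $H\in\fa$ be the element at which every simple root takes the value $1$, and put
\[
a=e^H\in G.
\]
Give $\fg$ a Euclidean norm $|\cdot|$ for which the spaces $\fg_\lambda$ are orthogonal. Then
\begin{equation}\label{contract}
|\mathrm{Ad}(a^{-n})W|\leq e^{-n}|W|,\qquad\forall W\in\fn,\ \forall n\geq 0.
\end{equation}
In particular, $a^n\to\infty$ in $G$. The hypothesis on the rank in Theorem \ref{higher} enters only through the following lemma.

\begin{lem}\label{commutator}
Suppose that $\dim\fa\geq2$. Let $\alpha$ be a simple root and $Z\in\fg_{-\alpha}$. There exist $X,Y\in\fg$ and a polynomial map $P:\R^4\to\fn$ such that
\begin{equation}\label{identity}
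e^{-vZ}e^{yY}\,e^{xX}e^{(v+xy+z)Z}=e^{xX}e^{zZ}e^{P(x,y,v,z)},\qquad\forall x,y,v,z\in\R.
\end{equation}
\end{lem}
\begin{proof}
By irreducibility, some simple root $\beta\neq\alpha$ satisfies $(\alpha,\beta)\neq0$. Let $s_\alpha$ be the reflection associated with $\alpha$, and put $\gamma=s_\alpha\beta$. Then $(\alpha,\gamma)\neq0$, and $\gamma+\alpha=s_\alpha(\beta-\alpha)$ is neither zero nor a root. Choose a nonzero $X\in\fg_{-\gamma}$, take $X'\in\fg_\gamma$ as in \eqref{triple}, and set
\[
Y=\alpha(H_\gamma)^{-1}[X',Z]\in\fg_{\gamma-\alpha}.
\]
We have $[X,Z]\in\fg_{-\gamma-\alpha}=0$, so the Jacobi identity gives $[X,[X',Z]]=-[H_\gamma,Z]=\alpha(H_\gamma)Z$. Thus
\[
[X,Y]=Z,\qquad [X,Z]=0.
\]
It follows that $e^{-xX}e^{yY}e^{xX}=e^{yY-xyZ}$, and that the left side of \eqref{identity} equals
\begin{equation}\label{three}
e^{xX}e^{zZ}\left(e^{-(v+z)Z}\,e^{yY-xyZ}\,e^{(v+xy+z)Z}\right).
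\end{equation}

Let $\fu\subseteq\fn$ be the sum of the $\fg_\lambda$ over the roots $\lambda$ in which the simple root $\beta$ has positive coefficient. Then $Y\in\fu$, and $\fs=\R Z+\fu$ satisfies $[\fs,\fs]\subseteq\fu$. The Lie algebra $\fs$ is nilpotent, since $s_\alpha$ sends every root occurring in it to a positive root. The Baker--Campbell--Hausdorff formula in $\fs$ is therefore a finite sum, valid everywhere. It expresses the product in parentheses in \eqref{three} as $e^{P(x,y,v,z)}$ with $P$ polynomial. More precisely, $P$ is the sum of the three exponents, which is $yY$, plus terms in $[\fs,\fs]$. Hence $P$ takes values in $\fu$.
\end{proof}

\begin{rmk}
For $G=\mathrm{SL}(3,\R)$ and $Z=E_{21}$, one can take $X=E_{31}$, $Y=-E_{23}$ and $P=yY$. In this case \eqref{identity} is the commutation relation of the Heisenberg group.
\end{rmk}

\section{Simple Lie groups of higher rank}

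In this section $G$ is a connected simple Lie group of real rank at least $2$, and we keep the notation of \S\ref{roots}. Put $\varepsilon=\min\{1/p,1/p'\}$.

\subsection{Averages over lines and smoothed point masses}

Let $S=[0,1]\times\R$. For $\delta\in[0,1]$ and a function $F$ on $S$, define
\[
T_\delta F(y,v)=\int_0^1F(x,v+xy+\delta)\,dx,\qquad (y,v)\in S.
\]
By Jensen's inequality and translation invariance in $v$, this formula defines a contraction of $L_q(S;E)$ for every Banach space $E$ and every $1\leq q\leq\infty$.

\begin{lem}\label{lines}
If $E\in SQ_p$, then $T_\delta-T_0$ has norm at most $4\delta^\varepsilon$ on $L_p(S;E)$.
\end{lem}
\begin{proof}
By Lemma \ref{SQ} we may assume that $E=\C$. Let $F\in C_c(S)$. Taking the Fourier transform in the second variable, we get
\[
\widehat{T_\delta F}(y,\tau)=e^{2\pi\ii\tau\delta}\int_0^1e^{2\pi\ii\tau xy}\widehat{F}(x,\tau)\,dx.
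\]
For $\tau\neq0$, Plancherel's theorem in the variable $x$ gives
\[
\int_\R\left|\int_0^1e^{2\pi\ii\tau xy}\widehat{F}(x,\tau)\,dx\right|^2dy=\frac{1}{|\tau|}\int_0^1|\widehat{F}(x,\tau)|^2\,dx.
\]
Multiply by $|e^{2\pi\ii\tau\delta}-1|^2\leq4\pi|\tau|\delta$ and integrate in $\tau$. This yields $\|(T_\delta-T_0)F\|_2^2\leq4\pi\delta\|F\|_2^2$. So the norm of $T_\delta-T_0$ is at most $4\delta^{1/2}$ on $L_2(S)$. It is at most $2$ on $L_1(S)$ and on $L_\infty(S)$, and the Riesz--Thorin theorem bounds it by $(4\delta^{1/2})^{2\varepsilon}2^{1-2\varepsilon}\leq4\delta^\varepsilon$ on $L_p(S)$.
\end{proof}

Fix $f_0\in C_c^\infty(G)$ with $f_0\geq0$ and $\int f_0=1$. For $f\in C_c^\infty(G)$ and $g\in G$, let $m_f(g)=f\ast\delta_g\ast f_0\in L_1(G)$, where $\delta_g$ is the point mass at $g$. The map $m_f:G\to L_1(G)$ is continuous, and
\begin{equation}\label{defm}
\langle m_f(g),\varphi\rangle=\int_G\int_Gf(s)\,\varphi(sgt)\,f_0(t)\,ds\,dt,\qquad\forall\varphi\in\Mp(G).
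\end{equation}
We need two estimates on this map.

\begin{lem}\label{holder}
Let $f\in C_c^\infty(G)$, let $g,h:\R^2\to G$ be continuous, and put
\[
J(\delta)=\int_{[0,1]^3}m_f\big(g(y,v)\,h(x,v+xy+\delta)\big)\,dx\,dy\,dv.
\]
Then $\|J(\delta)-J(0)\|_Q\leq12\|f\|_1\delta^\varepsilon$ for all $\delta\in[0,1]$.
\end{lem}
\begin{proof}
Let $\varphi$, $E$, $\xi$, $\eta$ be as in \eqref{defM}, and fix $s,t\in G$. The function
\[
F(x,u)=\mathbf{1}_{[0,3]}(u)\,\xi\big(t^{-1}h(x,u)^{-1}\big)
\]
has norm at most $3\|\xi\|_\infty$ in $L_p(S;E)$. For every $\delta\in[0,1]$,
\[
\int_{[0,1]^3}\varphi\big(s\,g(y,v)\,h(x,v+xy+\delta)\,t\big)\,dx\,dy\,dv=\int_{[0,1]^2}\big\langle\eta(s\,g(y,v)),T_\delta F(y,v)\big\rangle\,dy\,dv.
\]
By H\"older's inequality and Lemma \ref{lines}, this number differs from its value at $\delta=0$ by at most $12\delta^\varepsilon\|\xi\|_\infty\|\eta\|_\infty$. Integrate against $f(s)f_0(t)$ and take the infimum over the factorizations of $\varphi$.
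\end{proof}

\begin{lem}\label{mautner}
For each $f\in C_c^\infty(G)$ there is a constant $C_f$ such that
\[
\big\|m_f(e^Vge^Wa^n)-m_f(ga^n)\big\|_Q\leq C_f\left(|V|+e^{-n}|W|\right)
\]
for all $g\in G$, $V\in\fg$, $W\in\fn$ and $n\geq0$.
\end{lem}
\begin{proof}
With $W_n=\mathrm{Ad}(a^{-n})W$, we have
\[
m_f(e^Vge^Wa^n)=(f\ast\delta_{e^V})\ast\delta_{ga^n}\ast(\delta_{e^{W_n}}\ast f_0).
\]
There is a constant $C$ such that $\|f\ast\delta_{e^U}-f\|_1$ and $\|\delta_{e^U}\ast f_0-f_0\|_1$ are at most $C|U|$ for all $U\in\fg$. For $|U|\leq1$ this holds because $f$ and $f_0$ are smooth with compact support, and for $|U|>1$ because both quantities are bounded. By \eqref{contract}, the required inequality therefore holds even for the norm of $L_1(G)$.
\end{proof}

\subsection{Proof of the theorem}

Define
\[
L=\Big\{h\in G\ :\ \sum_{n\geq1}\big\|m_f(ha^n)-m_f(a^n)\big\|_Q<\infty\ \text{ for every } f\in C_c^\infty(G)\Big\}.
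\]

\begin{lem}\label{subgroup}
The set $L$ is a subgroup of $G$, and it contains $e^W$ for every $W\in\fn$.
\end{lem}
\begin{proof}
The second claim is Lemma \ref{mautner} with $V=0$ and $g=1$. Now let $h,k\in L$ and $f\in C_c^\infty(G)$. The function $f_1=f\ast\delta_{h^{-1}}$ is again in $C_c^\infty(G)$, and
\[
m_f(h^{-1}ka^n)-m_f(a^n)=\big(m_{f_1}(ka^n)-m_{f_1}(a^n)\big)-\big(m_{f_1}(ha^n)-m_{f_1}(a^n)\big).
\]
Hence $h^{-1}k\in L$.
\end{proof}

\begin{lem}\label{negative}
If $\alpha$ is a simple root and $Z\in\fg_{-\alpha}$, then $e^Z\in L$.
\end{lem}
\begin{proof}
Take $X$, $Y$ and $P$ from Lemma \ref{commutator}, and let $d\geq1$ be a bound for the degree of $P$. Fix $f\in C_c^\infty(G)$. For $R\geq1$, let $J$ be the function of Lemma \ref{holder} associated with
\[
g(y,v)=e^{-RvZ}e^{R^2yY},\qquad h(x,u)=e^{xX/R}e^{RuZ}.
\]
The identity \eqref{identity}, evaluated at $(x/R,R^2y,Rv,z)$, reads
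\[
g(y,v)\,h(x,v+xy+z/R)=e^{xX/R}\,e^{zZ}\,e^{W},\qquad W=P(x/R,R^2y,Rv,z)\in\fn.
\]
Below, $C_1,C_2,C_3$ do not depend on $R$ or $n$. For $x,y,v,z\in[0,1]$ we have $|W|\leq C_1R^{2d}$. Let $J_n$ be defined like $J$, with $h(x,u)a^n$ in place of $h(x,u)$. Lemma \ref{mautner}, applied under the integral sign, gives
\[
\big\|J_n(z/R)-m_f(e^{zZ}a^n)\big\|_Q\leq C_2\left(R^{-1}+R^{2d}e^{-n}\right),\qquad z\in\{0,1\}.
\]
Lemma \ref{holder} gives $\|J_n(1/R)-J_n(0)\|_Q\leq12\|f\|_1R^{-\varepsilon}$. Therefore
\[
\big\|m_f(e^Za^n)-m_f(a^n)\big\|_Q\leq C_3\left(R^{-\varepsilon}+R^{2d}e^{-n}\right).
\]
With $R=n^{2/\varepsilon}$, the right side is summable over $n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
We first show that $a\in L$. Let $\alpha$ be a simple root, choose a nonzero $Z\in\fg_{-\alpha}$, and take $Z'\in\fg_\alpha$ as in \eqref{triple}. Then $(Z',H_\alpha,Z)$ is an $\mathfrak{sl}_2$-triple, and
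\begin{equation}\label{sl2}
e^{Z'}e^{(r-1)Z}=e^{(1-1/r)Z}\,e^{(\log r)H_\alpha}\,e^{Z'/r},\qquad\forall r>0.
\end{equation}
Indeed, for the standard triple in $\mathrm{SL}(2,\R)$, both sides equal $\left(\begin{smallmatrix}r&1\\ r-1&1\end{smallmatrix}\right)$. In the universal cover of $\mathrm{SL}(2,\R)$ the two sides are continuous in $r$ and agree at $r=1$, so the identity holds there too. The homomorphism to $G$ defined by the triple then gives \eqref{sl2}.

By Lemmas \ref{subgroup} and \ref{negative}, it follows from \eqref{sl2} that $L$ contains $\exp(\R H_\alpha)$. The coroots of the simple roots span the abelian algebra $\fa$, so $a\in L$. In particular,
\[
\sum_{n\geq1}\big\|m_{f_0}(a^{n+1})-m_{f_0}(a^n)\big\|_Q<\infty,
\]
and $m_{f_0}(a^n)$ converges to some $\mu\in\Qp(G)$. By \eqref{defm}, $\langle\mu,1\rangle=1$. Since $a^n\to\infty$ and $f_0$ has compact support, \eqref{defm} also shows that $\mu$ vanishes on $\Mp(G)\cap C_0(G)$. This space contains $A_p(G)$, so no net in $A_p(G)$ can satisfy $\langle\mu,\varphi_i\rangle\to\langle\mu,1\rangle$.
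\end{proof}

\section{Simple Lie groups and their lattices}

The arguments of this section are standard, and we include them to make the proof of Theorem \ref{main} complete.

\subsection{Induction of multipliers}

The following construction is due to Haagerup \cite{Haa}. It was applied to the AP in \cite{HaaKra} and to the $p\,$-AP in \cite{Ver}.

\begin{prop}\label{induction}
Let $\Gamma$ be a lattice in a connected simple Lie group $G$. There is a linear contraction $\Phi:\Mp(\Gamma)\to\Mp(G)$ such that $\Phi1=1$, $\Phi$ maps $\Mp(\Gamma)\cap C_0(\Gamma)$ into $C_0(G)$, and $\Phi^*$ maps $\Qp(G)$ into $\Qp(\Gamma)$.
\end{prop}
\begin{proof}
Choose a Borel set $\Omega$ with $G=\bigsqcup_{r\in\Gamma}\Omega r$. Normalize the Haar measure, which is biinvariant, so that $|\Omega|=1$. Let $\rho:G\to\Gamma$ be the map equal to $r$ on $\Omega r$. For bounded $\varphi:\Gamma\to\C$, put
\[
\Phi\varphi(s)=\int_\Omega\varphi(\rho(su))\,du=\sum_{r\in\Gamma}\varphi(r)k_r(s),\qquad k_r(s)=|s\Omega\cap\Omega r|.
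\]
The functions $k_r$ are nonnegative and sum to $1$. They are of the form \eqref{defAp}, so they lie in $C_0(G)$. Hence $\Phi1=1$ and $\Phi(C_0(\Gamma))\subseteq C_0(G)$.

Let $\varphi\in\Mp(\Gamma)$, with $E$, $\xi$, $\eta$ as in \eqref{defM}. For $t\in G$, the map $u\mapsto tu\rho(tu)^{-1}$ is the action of $t$ on $\Omega\cong G/\Gamma$, so it preserves the measure. This change of variable gives
\[
\Phi\varphi(st^{-1})=\int_\Omega\varphi\big(\rho(su)\rho(tu)^{-1}\big)\,du=\langle\tilde\eta(s),\tilde\xi(t)\rangle,
\]
where $\tilde\xi(t)=\xi(\rho(t\,\cdot))\in L_p(\Omega;E)$ and $\tilde\eta(s)=\eta(\rho(s\,\cdot))\in L_{p'}(\Omega;E^*)\subseteq L_p(\Omega;E)^*$. These maps are bounded by $\|\xi\|_\infty$ and $\|\eta\|_\infty$. To see that they are continuous, write
\[
\big|\{u\in\Omega\ :\ \rho(tu)=\rho(t_0u)\}\big|=\sum_{r\in\Gamma}\big|\Omega\cap t^{-1}\Omega r\cap t_0^{-1}\Omega r\big|.
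\]
Each term is continuous in $t$, and the sum is $1$ at $t=t_0$. By Fatou's lemma, the sum tends to $1$ as $t\to t_0$. This gives the continuity, since $p$ and $p'$ are finite. As $L_p(\Omega;E)\in SQ_p$ by Lemma \ref{SQ}, we conclude that $\Phi$ is a contraction from $\Mp(\Gamma)$ to $\Mp(G)$.

Finally, if $f\in L_1(G)$, then $\Phi^*f$ is given by the function $r\mapsto\int fk_r$, which belongs to $\ell_1(\Gamma)$. The last claim follows by density.
\end{proof}

\subsection{Proof of the theorem}

For the positive direction we quote the weak amenability of groups of rank at most $1$. It is trivial in rank $0$, where the group is compact. In rank $1$ it is due to Cowling and Haagerup \cite{CowHaa} when the center is finite. The remaining groups are the universal covers of $\mathrm{SU}(n,1)$, which were treated by Hansen \cite{Han}.

\begin{thm}[\cite{CowHaa,Han}]\label{weakamen}
If $G$ is a connected simple Lie group of real rank at most $1$, there is a net in $A_2(G)$ that is bounded in $M_{2\text{-}cb}(G)$ and converges to $1$ uniformly on compact sets.
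\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the real rank is at least $2$. By Theorem \ref{higher}, $G$ fails the $p\,$-AP. Let $\mu$ be as in that theorem. By Proposition \ref{induction}, $\Phi^*\mu$ belongs to $\Qp(\Gamma)$, vanishes on $A_p(\Gamma)$ and satisfies $\langle\Phi^*\mu,1\rangle=1$. So $\Gamma$ fails the $p\,$-AP as well.

Suppose now that the real rank is at most $1$, and let $(\varphi_i)$ be given by Theorem \ref{weakamen}. After an approximation in the norm of $A_2(G)$, we may assume that each $\varphi_i$ is a finite sum of the form \eqref{defAp} with $f_j,g_j\in C_c(G)$. Then $\varphi_i$ is a compactly supported element of $A_p(G)$. Every Hilbert space embeds isometrically in an $L_p$ space by means of Gaussian variables, so the net is bounded in $\Mp(G)$. The convergence $\langle f,\varphi_i\rangle\to\langle f,1\rangle$ holds for $f\in C_c(G)$, and it extends to $\Qp(G)$ by boundedness and density. Hence $G$ has the $p\,$-AP. The restrictions $\varphi_i|_\Gamma$ have finite support, so they lie in $A_p(\Gamma)$. They are bounded in $\Mp(\Gamma)$ and converge pointwise to $1$, and the same density argument shows that $\Gamma$ has the $p\,$-AP.
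\end{proof}

\end{document}
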